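\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{a4wide}
\usepackage{amsthm,amssymb,amsmath}
\usepackage{cite}
\usepackage[colorlinks=false]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}{Problem}

\newcommand\MM{{\mathcal M}}
\newcommand\FF{{\mathbb F}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\cdd}{cdd}
\DeclareMathOperator{\bd}{bd}

\begin{document}

\title{Branch-depth and contraction-deletion-depth\\ via echelon form}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bria\'nski, Kr\'a\v{l} and Pek\'arkov\'a proved that
every $\FF$-representable matroid of branch-depth $k$ is a minor of
an $\FF$-representable matroid of contraction-deletion-depth at most $2k(4^k-1)+1$.
We give a short proof of their theorem, with the bound $4k^2+1$.
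We show that the reduced echelon form of a suitably ordered representation is
a diagonal matrix plus one matrix of rank at most $2k$ for each inner vertex of the decomposition tree.
The larger matroid is then given by a single block matrix.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Width and depth parameters defined by ranks of cuts
can often be recovered from more restrictive parameters by closing under a minor relation.
For example, graphs of small rank-width are pivot-minors of graphs of small tree-width~\cite{KwoO14}, and
graphs of small shrub-depth are vertex-minors of graphs of small tree-depth~\cite{HliKOO16}.
This paper concerns a result of the same kind for two matroid parameters.
\emph{Branch-depth}, due to DeVos, Kwon and Oum~\cite{DevKO20},
asks for a shallow tree that displays only separations of small order.
\emph{Contraction-deletion-depth}, which goes back to Ding, Oporowski and Oxley~\cite{DinOO95},
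counts the rounds needed to take a matroid apart
if each round contracts or deletes one element of every component.
We denote the parameters by $\bd$ and $\cdd$ and define them in Section~\ref{sec:notation}.

Branch-depth is at most contraction-deletion-depth~\cite{DevKO20}, but there is no bound in the other direction.
Bria\'nski, Kr\'a\v{l} and Pek\'arkov\'a showed that, for representable matroids,
taking minors accounts for the whole difference.

\begin{theorem}[\cite{BriKP24}]
\label{thm:class}
For every field $\FF$, a class of $\FF$-representable matroids has bounded branch-depth if and only if
it is contained in the minor closure of a class of $\FF$-representable matroids
of bounded contraction-deletion-depth.
\end{theorem}

\noindent
We give a short proof of this theorem in the following quantitative form.

\begin{theorem}
\label{thm:bound}
For every field $\FF$ and every $\FF$-representable matroid $M$,
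there is an $\FF$-representable matroid $N$ that has $M$ as a minor and satisfies
\[\cdd(N)\le 4\bd(M)^2+1.\]
\end{theorem}

\noindent
This implies the bound $2\bd(M)(4^{\bd(M)}-1)+1$ of~\cite[Theorem 2]{BriKP24} and
is a bound of the form requested in~\cite[Problem 3]{BriKP24}.
We also recover the two-parameter statement~\cite[Theorem 5]{BriKP24}; see Corollary~\ref{cor:weak}.

The closest later work that we know of is due to Bria\'nski, Hlin\v{e}n\'y, Kr\'a\v{l} and Pek\'arkov\'a.
As reported by Balab\'an, Hlin\v{e}n\'y, Jedelsk\'y and Pek\'arkov\'a~\cite{BalHJP26},
they relate the branch-depth of an arbitrary matroid quadratically to its contraction$^*$-deletion$^*$-depth,
a variant of $\cdd$ whose steps are elementary projections and lifts.
We have not seen their manuscript and so cannot compare the arguments.
It may also contain a quadratic bound in Theorem~\ref{thm:bound},
and we claim no priority for the order of the bound; our contribution is the proof.

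The proof in~\cite{BriKP24} is recursive.
It finds a small subspace modulo which the branches at the root are almost independent,
passes to quotients, whose decompositions can be four times wider, and
glues together the representations obtained for the quotients.
We instead use one matrix for the whole tree.
List the elements in the order of the leaves and put the representation in reduced echelon form.
Assign each off-diagonal entry to the vertex of the tree at which its row and its column part ways.
The main observation is that, because the matrix is triangular,
the entries assigned to any one vertex form a matrix of small rank.

As an illustration, take a circuit with $n$ elements and replace each element by a large parallel class.
This is the fat cycle of~\cite{BriKP24}, and its decomposition tree has a root with one child for each class.
In the echelon form, the columns of the first $n-1$ classes are copies of $n-1$ unit vectors, and
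each column of the last class is the sum of these unit vectors.
The root receives the columns of the last class, and each child receives at most one non-zero row.
All these pieces have rank at most one.

Several ingredients come from earlier work.
The greedy choice between two sides in Lemma~\ref{lm:main} is adapted from~\cite[Lemma 4]{BriKP24};
triangularity lets us dispense with the six invariants maintained there.
Our new elements are of two kinds, as they are in~\cite{BriKP24}.
They implement the known fact that a perturbation of rank $t$
can be carried out by $2t$ elementary lifts and projections~\cite[Lemma 2.1]{GeeGW15}.
In numerical linear algebra, auxiliary variables are similarly used
to turn matrices with a hierarchy of low-rank blocks into sparse matrices~\cite{ChaDGLP07}.
None of these results is assumed below.

Section~\ref{sec:notation} contains the definitions.
We prove the rank estimate in Section~\ref{sec:lemma},
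construct $N$ in Section~\ref{sec:main}, and
end with remarks in Section~\ref{sec:concl}.

\section{Notation}
\label{sec:notation}

Our matroid terminology follows~\cite{Oxl11}.
Throughout, $\FF$ is an arbitrary field and $M$ is a matroid on a finite non-empty set $E$.
For disjoint $X,Y\subseteq E$, let
\[\lambda(X,Y)=\rank_M X+\rank_M Y-\rank_M(X\cup Y)
  \qquad\mbox{and}\qquad
  \lambda(X)=\lambda(X,E\setminus X).\]
The submatrix of a matrix $A$ with rows $X$ and columns $Y$ is $A[X,Y]$.
The rows of a matrix representing a matroid need not be independent.
Recall that an element whose column is a unit vector is contracted
by removing this column and the row containing its non-zero entry.

The \emph{contraction-deletion-depth} $\cdd(N)$ is $0$ if $N$ is empty and $1$ if $N$ has one element.
For a larger matroid $N$, it is the maximum of $\cdd$ over the components if $N$ is disconnected, and
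it is $1+\min_e\min\{\cdd(N/e),\cdd(N\setminus e)\}$ if $N$ is connected.
Thus $\cdd$ of a direct sum is the maximum over the summands.
Moreover, if $N'$ is obtained from $N$ by contracting or deleting $t$ elements in total, then
\begin{equation}
\cdd(N)\le\cdd(N')+t.\label{eq:cdd}
\end{equation}
It is enough to check this for $t=1$,
where it follows from the definition applied to the component containing the removed element,
as the other components do not change.

Let $T$ be a rooted tree whose leaves, i.e., vertices without children, are the elements of $E$.
Suppose that every root-to-leaf path has at most $d$ edges.
We write $E_v$ for the set of leaves of the subtree rooted at $v$.
A set is \emph{displayed} at an inner vertex $v$
if it is a union of some of the sets $E_w$, where $w$ ranges over the children of $v$.
The tree $T$ is a \emph{$(d,r)$-decomposition} of $M$ if $\lambda(X)\le r$ for every displayed set $X$, and
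the \emph{branch-depth} $\bd(M)$ is the least $k$ for which $M$ has a $(k,k)$-decomposition.
The definition in~\cite{DevKO20} uses an unrooted tree of radius at most $d$ and
unions of the leaf sets of the components of $T-v$.
It gives the same parameter:
root the tree at a center and note that $\lambda(X)=\lambda(E\setminus X)$.

We call $T$ a \emph{weak $(d,r)$-decomposition}
if $\lambda(X,E_v\setminus X)\le r$ whenever $X$ is displayed at $v$.
These are the trees called rooted $(d,r)$-decompositions in~\cite{BriKP24}.
They and the next proposition are needed only for Corollary~\ref{cor:weak}.

\begin{proposition}
\label{prop:weak}
Every weak $(d,r)$-decomposition is a $(d,dr)$-decomposition.
\end{proposition}

\begin{proof}
Let $X$ be displayed at $v$.
Since $\rank_M(E\setminus X)\le\rank_M(E_v\setminus X)+\rank_M(E\setminus E_v)$, we have
\[\lambda(X)\le\lambda(X,E_v\setminus X)+\lambda(E_v)\le r+\lambda(E_v).\]
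If $v$ is the root, then $\lambda(E_v)=0$; otherwise, $E_v$ is displayed at the parent of $v$.
By induction, $\lambda(X)\le(j+1)r$, where $j\le d-1$ is the distance of $v$ from the root.
\end{proof}

\section{Main lemma}
\label{sec:lemma}

Every loopless graph has a cut containing at least half of its edges:
place the vertices one at a time, each on the side that cuts more of its edges to earlier vertices.
The same argument works for strictly block triangular matrices, with rank in place of the number of edges.

\begin{lemma}
\label{lm:main}
Let $U$ be a matrix whose rows and columns are both indexed by a disjoint union $E_1\cup\cdots\cup E_k$, and
suppose that $U[E_i,E_j]=0$ whenever $i\ge j$.
Then the index set can be split into two sets $X$ and $Y$, each a possibly empty union of sets $E_i$, such that
\[\rank U\le 2\bigl(\rank U[X,Y]+\rank U[Y,X]\bigr).\]
\end{lemma}

\begin{proof}
We place $E_1,\ldots,E_k$ in $X$ or $Y$ in this order, and
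we build vector spaces $\{0\}=W_0\subseteq W_1\subseteq\cdots\subseteq W_k$.
When we reach $E_i$, its columns are supported on rows that have already been placed.
So each of these columns is the sum of its \emph{$X$-part}, supported on $X$, and its \emph{$Y$-part}, supported on $Y$.
Let $X_i$ be the span of these $X$-parts and $Y_i$ the span of these $Y$-parts.
\begin{itemize}
\item If $\dim(W_{i-1}+X_i)\ge\dim(W_{i-1}+Y_i)$,
      place $E_i$ in $Y$, and set $W_i=W_{i-1}+X_i$ and $Z_i=Y_i$.
\item Otherwise, place $E_i$ in $X$, and set $W_i=W_{i-1}+Y_i$ and $Z_i=X_i$.
\end{itemize}
In both cases $\dim(W_{i-1}+Z_i)\le\dim W_i$.
Hence, adding $Z_i$ to any space containing $W_{i-1}$ raises its dimension by at most $\dim W_i-\dim W_{i-1}$.
All columns of $U$ lie in $W_k+Z_1+\cdots+Z_k$, and so
\[\rank U\le\dim W_k+\sum_{i=1}^k(\dim W_i-\dim W_{i-1})=2\dim W_k.\]
Finally, $W_k$ is spanned by the $X$-parts of the columns indexed by $Y$ and the $Y$-parts of the columns indexed by $X$.
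Therefore, $\dim W_k=\rank U[X,Y]+\rank U[Y,X]$.
\end{proof}

Zero diagonal blocks alone would not suffice.
The $n\times n$ matrix with zeros on the diagonal and ones elsewhere has rank at least $n-1$,
although each of its submatrices avoiding the diagonal has rank at most one.
This is why the choice of the basis matters in the next section.

\section{Main result}
\label{sec:main}

Both theorems from Section~\ref{sec:intro} will be derived from the following one.

\begin{theorem}
\label{thm:main}
Let $M$ be an $\FF$-representable matroid with a $(d,r)$-decomposition $T$.
Then $M$ is a minor of an $\FF$-representable matroid $N$ with $\cdd(N)\le 4rd+1$.
\end{theorem}

\begin{proof}
\emph{A triangular representation.}
Order $E$ by a depth-first traversal of $T$, so that every set $E_v$ is an interval.
Represent $M$ by vectors over $\FF$, and
let $B$ be the basis consisting of the elements that are not spanned by earlier elements.
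Let $A$ be the $E\times E$ matrix whose column $e$ lists the coordinates of $e$ with respect to $B$,
the rows outside $B$ being zero.
Then $A$ represents $M$, and $A$ is upper triangular by the choice of $B$.
Up to zero rows, it is the reduced echelon form of the representation.

Let $X\subseteq E$.
The columns of $A$ indexed by $X\cap B$ are the corresponding unit vectors and
the rows indexed by $X\setminus B$ are zero, so
$\rank_M X=|X\cap B|+\rank A[E\setminus X,X]$.
Adding the same identity for $E\setminus X$ and subtracting $|B|$ gives the standard formula
\begin{equation}
\lambda(X)=\rank A[X,E\setminus X]+\rank A[E\setminus X,X].\label{eq:cut}
\end{equation}

\smallskip
\noindent\emph{Splitting $A$ along the tree.}
For an inner vertex $v$, form $A_v$ from $A$
by keeping the entries in the positions $(e,f)$ such that $v$ is the lowest common ancestor of $e$ and $f$, and
replacing all other entries with zero.
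If $D$ is the diagonal part of $A$, then $A=D+\sum_v A_v$.

Since $A$ is upper triangular,
Lemma~\ref{lm:main} applies to $A_v[E_v,E_v]$ and the intervals $E_w$, where $w$ ranges over the children of $v$.
It gives a set $X$ displayed at $v$ and its complement $Y=E_v\setminus X$.
The matrices $A_v$ and $A$ agree on $X\times Y$ and on $Y\times X$, so \eqref{eq:cut} yields
\[\rank A_v\le 2\bigl(\rank A[X,Y]+\rank A[Y,X]\bigr)\le 2\lambda(X)\le 2r.\]
Hence $A_v=P_vQ_v$ for an $E\times S_v$ matrix $P_v$ and an $S_v\times E$ matrix $Q_v$,
where $S_v$ is a set of at most $2r$ new indices.
As $A_v$ vanishes outside $E_v\times E_v$,
we can take the rows of $P_v$ and the columns of $Q_v$ outside $E_v$ to be zero.
Let $S$ be the disjoint union of the sets $S_v$.
Put the matrices $P_v$ side by side to form $P$, and stack the matrices $Q_v$ to form $Q$.
Then $A=D+PQ$.

\smallskip
\noindent\emph{The matroid $N$.}
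Let $S'$ be a copy of $S$, with $S'_v$ the copy of $S_v$, and let $N$ be the matroid represented by
\[C=\bordermatrix{ & E & S & S' \cr E & D & 0 & -P \cr S & Q & I & I}.\]
Adding $P$ times the lower block row to the upper one turns $C$ into
\[\begin{pmatrix} A & P & 0\\ Q & I & I\end{pmatrix},\]
which shows that $(N/S')\setminus S=M$.

\smallskip
\noindent\emph{The depth of $N$.}
Assign the row and the column of $C$ indexed by $e\in E$ to the leaf $e$, and
assign the rows $S_v$ and the columns $S_v\cup S'_v$ to the vertex $v$.
The row and the column of any non-zero entry of $C$ are assigned to vertices on a common root-to-leaf path.
Indeed, the two vertices coincide for the blocks $D$ and $I$, and
they are a vertex $v$ and a leaf in $E_v$ for the blocks $-P$ and $Q$.

Let $C_v$ be the submatrix of $C$ formed by the rows and columns assigned to the subtree rooted at $v$, and
let $N_v$ be its matroid.
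If $v$ is a leaf, then $N_v$ has one element and $\cdd(N_v)=1$.
If $v$ is an inner vertex, then the columns $S_v$ are unit vectors with their non-zero entries in the rows $S_v$.
So $(N_v/S_v)\setminus S'_v$ is represented by $C_v$ without the rows and columns assigned to $v$.
By the previous paragraph, this matrix is block diagonal, with one block $C_w$ for each child $w$ of $v$.
Now \eqref{eq:cdd} gives
\[\cdd(N_v)\le 4r+\max_w\cdd(N_w).\]
Since $N_v=N$ for the root $v$, we conclude that $\cdd(N)\le 4rd+1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bound}]
Apply Theorem~\ref{thm:main} with $d=r=\bd(M)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:class}]
Let $\MM$ be a class of $\FF$-representable matroids.
If its members have branch-depth at most $k$,
then the matroids given for them by Theorem~\ref{thm:bound}
form a class of contraction-deletion-depth at most $4k^2+1$ whose minor closure contains $\MM$.
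For the converse we use, as does~\cite{BriKP24},
two facts from~\cite[Theorem 5.2 and Proposition 5.3]{DevKO20}:
every matroid $N$ satisfies $\bd(N)\le\cdd(N)$, and every minor $M$ of $N$ satisfies $\bd(M)\le\bd(N)$.
So if each member of $\MM$ is a minor of a matroid of contraction-deletion-depth at most $k$,
then each member of $\MM$ has branch-depth at most $k$.
\end{proof}

It remains to recover~\cite[Theorem 5]{BriKP24}, which assumes only a weak decomposition.

\begin{corollary}
\label{cor:weak}
Every $\FF$-representable matroid with a weak $(d,r)$-decomposition
is a minor of an $\FF$-representable matroid $N$ with
\[\cdd(N)\le 4rd^2+1\le 2r(4^d-1)+1.\]
\end{corollary}

\begin{proof}
The first inequality follows from Proposition~\ref{prop:weak} and Theorem~\ref{thm:main}.
The second holds because $4^d-1\ge 3d+9\binom{d}{2}\ge 2d^2$ for every integer $d\ge 0$.
\end{proof}

\section{Conclusion}
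\label{sec:concl}

Lemma~\ref{lm:main} serves only to bound the ranks of the matrices $A_v$, and
the cuts that it finds play no part in the construction.
Given a representation of $M$ and the tree $T$,
one obtains $N$ by one Gaussian elimination followed by one rank factorization for each inner vertex.
These steps need a representation,
so our argument does not address the conjecture from~\cite{BriKP24} that
Theorem~\ref{thm:class} extends to all matroids.

We have not tried to optimize the constant in Theorem~\ref{thm:bound}, and
we do not know whether its exponent can be lowered.

\begin{problem}
Is every representable matroid of branch-depth $k$
a minor of a matroid of contraction-deletion-depth $o(k^2)$?
\end{problem}

\end{document}
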